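# A direct proof that noncolliding Brownian motion is determinantal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Katori and Tanemura's *Noncolliding Brownian motion and determinantal processes* states that noncolliding Brownian motion started from the GUE distribution is determinantal, with the extended Hermite kernel. We prove it from the definition of the determinant. After the Karlin–McGregor determinants are expanded and the unobserved particles are integrated out, the $n$-point correlation function is, term by term and up to one overall sign, a determinant of order $N+n$. One block row operation then produces the kernel. The same proof gives the general Eynard–Mehta theorem.

## 1. The theorem

Fix $N\ge1$ and let $I=\{0,\dots,N-1\}$. For $t>0$ and $\mathbf x=(x_i)_{i\in I}$, put

$$p_t(x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad h(\mathbf x)=\prod_{i<j}(x_j-x_i),\qquad C_N=(2\pi)^{N/2}\prod_{k\in I}k!\,.$$

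As in [KT07], *noncolliding Brownian motion* $\mathbf X(t)$ is the Markov process on $\{x_0<\dots<x_{N-1}\}$ with transition density

$$\frac{h(\mathbf y)}{h(\mathbf x)}\det[p_t(y_j-x_i)]_{i,j\in I}.$$

We start it at time $t_0>0$ from the GUE density $C_N^{-1}t_0^{-N^2/2}e^{-|\mathbf x|^2/2t_0}h(\mathbf x)^2$.

Fix $M\ge0$ and times $t_0<\dots<t_M$. The ratios of $h$ telescope, so the joint density of $\mathbf X(t_0),\dots,\mathbf X(t_M)$ is

$$\mathfrak p=\frac{e^{-|\mathbf x^0|^2/2t_0}\,h(\mathbf x^0)}{C_N\,t_0^{N^2/2}}\ \prod_{m=1}^M\det\big[p_{t_m-t_{m-1}}(x^m_j-x^{m-1}_i)\big]_{i,j\in I}\ \,h(\mathbf x^M).\tag{1}$$

This expression is symmetric in the coordinates of each $\mathbf x^m$, and we use it on all of $(\mathbb R^N)^{M+1}$.

Write $z^m_i=(t_m,x^m_i)$. Given integers $0\le n_m\le N$, call the points $z^m_i$ with $i<n_m$ *marked*. Let $Z$ be the family of marked points and $n=\sum_m n_m$ its size. Members of $Z$ are distinguished by their indices, even if their positions coincide. The *multitime correlation function* is

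$$\rho(Z)=\frac1{\prod_m (N-n_m)!}\int\mathfrak p\ \prod_{m=0}^M\prod_{i=n_m}^{N-1}dx^m_i .\tag{2}$$

For a family $Z$ with more than $N$ points at some time, set $\rho(Z)=0$.

Define the Hermite polynomials by $e^{2\zeta r-r^2}=\sum_k H_k(\zeta)r^k/k!$, and let $\varphi_k(\zeta)=(\sqrt\pi\,2^kk!)^{-1/2}e^{-\zeta^2/2}H_k(\zeta)$. The *extended Hermite kernel* is

$$\mathbb K_N(s,x;t,y)=\begin{cases}\ \ \ \sum_{k=0}^{N-1}\kappa_k,& s\le t,\\[2pt] -\sum_{k=N}^{\infty}\kappa_k,& s>t,\end{cases}\qquad \kappa_k=\frac{(t/s)^{k/2}}{\sqrt{2s}}\,\varphi_k\Big(\frac{x}{\sqrt{2s}}\Big)\varphi_k\Big(\frac{y}{\sqrt{2t}}\Big).$$

**Theorem** ([KT07, Theorem 4.1]).

**(i)** *For bounded measurable functions $\chi_0,\dots,\chi_M$,*

$$\mathbf E\prod_{m=0}^M\prod_{i\in I}\big(1+\chi_m(X_i(t_m))\big)=\operatorname{Det}\big[\delta_{ml}\,\delta(x-y)+\mathbb K_N(t_m,x;t_l,y)\chi_l(y)\big].$$

*The Fredholm determinant on the right is, by definition, the series*

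$$\sum_{n_0,\dots,n_M\ge0}\ \frac1{\prod_m n_m!}\int\det[\mathbb K_N(z;z')]_{z,z'\in Z}\ \prod_{m=0}^M\prod_{i<n_m}\chi_m(x^m_i)\,dx^m_i,\tag{3}$$

*and its terms with some $n_m>N$ vanish.*

**(ii)** *For every $Z$, we have $\rho(Z)=\det[\mathbb K_N(z;z')]_{z,z'\in Z}$.*

The generating function in [KT07] is the case $\chi_m=e^{\theta_mf_m}-1$, with $f_m$ continuous and compactly supported.

## 2. Earlier proofs and what is new

The result goes back to Eynard and Mehta [EM] and to Nagao and Forrester [NF]. The main known methods of proof are the following.

- **Verifying the kernel** [EM]. One writes down the kernel, identifies its determinant of order $N(M+1)$ with the density, and proves a three-case composition law for it. Variables are then integrated out inductively, by counting the up-crossings and down-crossings of cycles.
- **Generating functions** (Johansson [J], Tracy and Widom [TW], and [KT07]; see also [HO] and, recently, [Y]). One iterates the Andréief identity, expands in time-ordered products, and resums these into an operator inverse. One then applies $\det(1+AB)=\det(1+BA)$, removes a unipotent factor, and compares coefficients.
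- **$L$-ensembles** (Borodin and Rains [BR]). On a finite state space, the process is realized as a conditional $L$-ensemble. Such ensembles are shown to be determinantal by complementary minors and inclusion–exclusion. The kernel is found by inverting a block matrix indexed by the whole state space. Brownian motion requires a further passage to the continuum.
- **Free fermions** (Prähofer and Spohn [PS]). This method uses Fock space and Wick's theorem.
- **Determinantal martingales** [KT13, K14]. The process is represented by weighted independent Brownian motions. A combinatorial argument of several pages matches this representation with the determinant of the kernel.

The simplest of these, in my view, are [TW] and [BR].

**What is new** is the direct proof of the Proposition in §3.2, which to my knowledge has not appeared before. It compares $\rho(Z)$ with a matrix indexed by the $n$ marked points *together with $N$ labels*. For this matrix, the terms of the correlation function correspond one-to-one to terms of the determinant, so no cancellation has to be tracked.

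The saving can be seen against [TW]. When no point is marked, Steps 1 and 2 below are the textbook proof of the iterated Andréief identity, which is only the first step of that argument. Everything after it is replaced by computing the sign of one permutation and performing one block row operation. We use no operators, no matrix inversion, no induction and no discretization, and the kernel need not be known in advance.

Some ingredients are borrowed. Expanding determinants into signed systems of paths goes back to [KM, L, GV], and a form of it underlies [KT13, K14]. Adjoining $N$ auxiliary indices is a device of [BR], where they are adjoined to the whole state space. The case of a single path is close to Borodin's theorem on loop-free Markov chains [B].

## 3. Proof

### 3.1. Weights

Define $u_k$ and $v_k$ by the Taylor expansions

$$p_t(x-\alpha)=\sum_{k\ge0}u_k(t,x)\,\alpha^k,\qquad e^{\beta x-\beta^2t/2}=\sum_{k\ge0}v_k(t,x)\,\frac{\beta^k}{k!}.$$

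The definition of $H_k$ and the identity $p_t(x-\alpha)=p_t(x)e^{\alpha x/t-\alpha^2/2t}$ give

$$v_k(t,x)=(t/2)^{k/2}H_k\big(x/\sqrt{2t}\big),\qquad u_k(t,x)=\frac{p_t(x)\,v_k(t,x)}{k!\,t^k}.\tag{4}$$

A *vertex* is either a label $k\in I$ or a space-time point. For labels $j,k$ and points $z=(s,x)$, $z'=(t,y)$, assign weights to the arrows between vertices by

$$w(j,k)=\delta_{jk},\qquad w(k,z')=u_k(z'),\qquad w(z,k)=v_k(z),\qquad w(z,z')=\begin{cases}p_{t-s}(y-x),&s<t,\\0,&s\ge t.\end{cases}$$

We need two facts about these weights.

**The density.** The polynomial $v_k(t,\cdot)$ is monic of degree $k$, so $\det[v_k(t,x_i)]_{i,k\in I}=h(\mathbf x)$. By (4),

$$\det[u_k(t,x_i)]_{k,i\in I}=C_N^{-1}t^{-N^2/2}e^{-|\mathbf x|^2/2t}h(\mathbf x).$$

Hence (1) reads

$$\mathfrak p=\det[w(k,z^0_i)]\ \prod_{m=1}^M\det[w(z^{m-1}_i,z^m_j)]\ \det[w(z^M_i,k)].\tag{5}$$

**The erasure rule.** Let $a$ be a label or a point earlier than time $t$. Let $b$ be a label or a point later than time $t$. Then

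$$\int_{\mathbb R}w\big(a,(t,x)\big)\,w\big((t,x),b\big)\,dx=w(a,b).\tag{6}$$

To see this, take the Gaussian integrals, for $0\le s<t<r$,

$$\int p_{t-s}(x-\alpha)\,p_{r-t}(y-x)\,dx=p_{r-s}(y-\alpha),\qquad \int p_{t-s}(x-\alpha)\,e^{\beta x-\beta^2t/2}\,dx=e^{\beta\alpha-\beta^2s/2}.$$

If $a=(s,\alpha)$, then (6) is the first identity when $b=(r,y)$, and the coefficient of $\beta^k/k!$ in the second when $b=k$. If $a$ is a label $j$, put $s=0$ and also take the coefficient of $\alpha^j$. Gaussian decay justifies differentiating under the integral sign.

### 3.2. The correlation function is a determinant

**Proposition.** $\quad\rho(Z)=(-1)^n\det[w(a,b)]_{a,b\in I\sqcup Z}.$

*Proof.* A *path system on $Z$* consists of a permutation $\sigma$ of $I$ and, for each $k\in I$, a path

$$k\to z\to z'\to\cdots\to\sigma(k)$$

whose interior vertices are points of $Z$ at strictly increasing times. Every point of $Z$ must lie on exactly one path. A path may be a single arrow $k\to\sigma(k)$. The *weight* of the system is the product of $w$ over all its arrows.

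**Step 1: expand.** Expand the $M+2$ determinants in (5) over permutations $\sigma_0,\dots,\sigma_{M+1}$ of $I$. Change variables to the partial products $\tau_m=\sigma_m\cdots\sigma_0$ for $m\le M$, and $\sigma=\sigma_{M+1}\cdots\sigma_0$. This gives

$$\mathfrak p=\sum_{\sigma,\tau_0,\dots,\tau_M}\operatorname{sgn}\sigma\ \prod_{k\in I}w\big(k,z^0_{\tau_0(k)}\big)\,w\big(z^0_{\tau_0(k)},z^1_{\tau_1(k)}\big)\cdots w\big(z^M_{\tau_M(k)},\sigma(k)\big).$$

Each term is a product over $N$ paths, and $z^m_i$ lies on the path that starts at $\tau_m^{-1}(i)$.

**Step 2: erase.** Integrate each term over the unmarked variables. Fubini's theorem applies because each term is a polynomial times a nondegenerate Gaussian. By (6), the integration erases each unmarked point from its path, leaving a path system on $Z$.

Specifying this system is the same as specifying $\sigma$ and the values $\tau_m^{-1}(i)$ for $i<n_m$. The remaining values of $\tau_m^{-1}$ can be chosen in $(N-n_m)!$ ways, which cancels the prefactor in (2). Therefore

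$$\rho(Z)=\sum_{\text{path systems on }Z}\operatorname{sgn}\sigma\cdot\text{weight}.\tag{7}$$

This also holds if some $n_m>N$, since then there is no path system.

**Step 3: read the paths as one permutation.** In a path system, every vertex of $I\sqcup Z$ has one outgoing arrow and one incoming arrow. So the arrows $a\to\gamma(a)$ define a permutation $\gamma$ of $I\sqcup Z$, in which every arrow between points of $Z$ goes strictly forward in time.

Conversely, a permutation with this property has no cycle inside $Z$. Cutting its cycles at the labels therefore recovers a unique path system. Every other permutation has $\prod_a w(a,\gamma(a))=0$.

The cycles of $\sigma$ are those of $\gamma$ with the points of $Z$ deleted. So both permutations have the same number $c$ of cycles, and

$$\operatorname{sgn}\gamma=(-1)^{N+n-c}=(-1)^n\operatorname{sgn}\sigma.$$

Thus (7) equals $(-1)^n\sum_\gamma\operatorname{sgn}\gamma\prod_a w(a,\gamma(a))$, summed over all permutations of $I\sqcup Z$. This is the claim. ∎

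For example, take $N=2$ and $n=3$. The paths $0\to z\to z''\to1$ and $1\to z'\to0$ have $\sigma=(0\ 1)$ and $\gamma=(0\ z\ z''\ 1\ z')$.

### 3.3. Proof of the Theorem

**Part (ii).** Write the matrix of the Proposition in blocks, with $U=[u_k(z')]$, $V=[v_k(z)]$ and $P=[w(z,z')]$. Subtracting $V$ times the first block row from the second gives

$$\rho(Z)=(-1)^n\det\begin{pmatrix}\mathrm{Id}_N&U\\V&P\end{pmatrix}=\det(VU-P).$$

After transposing, this says that $\rho(Z)=\det[K(z;z')]_{z,z'\in Z}$, where

$$K(s,x;t,y)=\sum_{k=0}^{N-1}u_k(s,x)\,v_k(t,y)-\mathbf 1_{\{s>t\}}\,p_{s-t}(x-y).$$

So the process is determinantal, and it remains only to match the notation of the Theorem. By (4),

$$u_k(s,x)\,v_k(t,y)=e^{-x^2/4s}\,\kappa_k\,e^{y^2/4t}.$$

Mehler's classical formula, proved in the Appendix for completeness, states that

$$p_{s-t}(x-y)=\sum_{k\ge0}u_k(s,x)\,v_k(t,y)\qquad(s>t>0).\tag{8}$$

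Hence $K(s,x;t,y)=e^{-x^2/4s}\,\mathbb K_N(s,x;t,y)\,e^{y^2/4t}$ for all $s,t>0$. The exponential row and column factors cancel in the determinant. This proves (ii), including the vanishing of the determinant when some $n_m>N$.

**Part (i).** The expectation equals

$$(N!)^{-(M+1)}\int_{(\mathbb R^N)^{M+1}}\mathfrak p\ \prod_{m,i}\big(1+\chi_m(x^m_i)\big)\,dx^m_i.$$

Multiply out the finite product. By the symmetry of $\mathfrak p$, the $\binom N{n_m}$ ways of choosing $n_m$ factors $\chi_m$ contribute equally. Now apply (2) and the identity $\binom N{n_m}(N-n_m)!/N!=1/n_m!$. The result is the series (3) with $\rho(Z)$ in place of the determinant. By (ii) the two agree. ∎

## 4. The general Eynard–Mehta theorem

The proof of the Proposition used only (5), (6), absolute integrability, and the vanishing of $w(z,z')$ unless $z'$ is later than $z$. It therefore applies in the following setting.

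Let $E_0,\dots,E_M$ be disjoint $\sigma$-finite measure spaces, arranged in layers

$$I\to E_0\to\dots\to E_M\to I.$$

Choose arbitrary measurable complex weights $w$ between consecutive layers. Define $w$ from a layer to any later one by integrating over the layers in between, and assume that all these multiple integrals converge absolutely. Put $w=0$ on $E_m\times E_l$ for $m\ge l$. In particular, this defines a matrix $G=[w(j,k)]_{j,k\in I}$.

Define $\mathfrak p$ by (5) and $\rho$ by (2). Rule (6) holds by Fubini's theorem, so §3.2 gives, at every $Z$,

$$\rho(Z)=(-1)^n\det\begin{pmatrix}G&U\\V&P\end{pmatrix}.$$

Taking $Z=\varnothing$ shows that the total mass $(N!)^{-(M+1)}\int\mathfrak p$ is $\det G$. If this is nonzero, the normalized correlation functions are

$$\rho(Z)/\det G=\det(VG^{-1}U-P).$$

This is the Eynard–Mehta theorem, with no finiteness or trace-class hypothesis.

## Appendix. Mehler's formula

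We use the classical representation of Hermite polynomials as Gaussian moments (see, for example, [NO]). Let $g$ be a standard normal variable and put $\alpha=y+\mathrm i\sqrt t\,g$. Then $\mathbf E e^{\beta\alpha}=e^{\beta y-\beta^2t/2}$, so $\mathbf E\alpha^k=v_k(t,y)$. For $s>t$, a Gaussian integral gives $\mathbf E\,p_s(x-\alpha)=p_{s-t}(x-y)$.

Taking expectations in $p_s(x-\alpha)=\sum_k u_k(s,x)\alpha^k$ therefore gives (8). The sum and the expectation may be interchanged because

$$\sum_k|u_k(s,x)|\,|\alpha|^k\le p_s(x)\,e^{|\alpha x|/s+|\alpha|^2/2s}.$$

The right side has finite expectation, since $|\alpha|^2=y^2+tg^2$ and $t<s$. ∎
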